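\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[breaklinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Fr}{\mathsf{F}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Supersingular curves from Dynkin diagrams]
{Supersingular and maximal covers of
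\texorpdfstring{$\P^1$}{P1} attached to Dynkin diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct supersingular curves in every characteristic by modifying the
elementary abelian $p$-cover $x^q-x=y^m$ at finitely many marked points.
Each star-shaped diagram with an automorphism determines an abelian cover of
$\P^1$ whose cyclic quotients have the form
\[
    y^m=(x^q-x)^{A}\prod_i (x-t_i)^{B_i}.
\]
We prove that this cover is supersingular for every $q$ if and only if the
diagram is a Dynkin diagram, centered at its middle vertex in type $A$.
The Hermitian, Giulietti--Korchm\'aros and Beelen--Montanucci curves are the
cases $A_1$, $D_4$ and $D_{2n}$.
The types $E_6$, $E_7$, $E_8$, ${}^2D_n$, ${}^3D_4$ and ${}^2E_6$ give further
infinite families of curves attaining the Hasse--Weil bound.
For $q\ge4$, the maximal curves of types $E_7$ and $E_8$ have no automorphisms
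beyond the cyclic covering group.
The proof writes each character sum as a Gauss sum times the trace of a twisted
Coxeter element in a representation of a finite group.
\end{abstract}

\maketitle

\section{Introduction}

Let $q$ be a power of a prime $p$. A smooth projective curve $C$ of genus $g$
over $\F_q$ has $q^n+1-\sum_{i=1}^{2g}\omega_i^n$ points over $\F_{q^n}$, where
the $\omega_i$ are algebraic integers of absolute value $\sqrt q$. The
valuations $v_p(\omega_i)/v_p(q)$ are the slopes of the \textbf{Newton polygon}
of $C$. The curve is \textbf{supersingular} when all slopes equal $1/2$, so that
the polygon is as high as possible. A curve over $\F_{Q^2}$ is \textbf{maximal}
when it has $Q^2+1+2gQ$ rational points. Maximal curves are supersingular.

The lowest Newton polygon in a family of curves can often be computed. For
elementary abelian $p$-covers of $\P^1$ with two ramification points and $p$
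large, this was done by Moore and Zhu \cite{MZ}. This paper is about the
opposite extreme. Supersingular abelian varieties have $\lfloor g^2/4\rfloor$
moduli \cite{LO}, so for $g\ge9$ supersingularity imposes more than $3g-3$
conditions on a curve. A supersingular curve of large genus therefore needs a
reason to exist.

Few such reasons are known. The classical examples are the Hermitian, Suzuki and
Ree curves, certain quotients of Fermat curves \cite{Aoki}, and the
Artin--Schreier curves of van der Geer and van der Vlugt \cite{GV}. Giulietti
and Korchm\'aros \cite{GK} found the first maximal curves not covered by the
Hermitian curve. Their family was generalized in two different ways, by Garcia,
G\"uneri and Stichtenoth \cite{GGS} and by Beelen and Montanucci \cite{BM}.
Skabelund \cite{Sk} gave analogues over the Suzuki and Ree curves. Recently Ma
and Wang \cite{MW} extended the Beelen--Montanucci family over $\F_{q^{2n}}$ from
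odd to even $n$. These families were found one at a time, and large automorphism
groups are prominent in their study.

We show that the curves of \cite{GK,BM} belong to type $D$ of a classification
by Dynkin diagrams, and we construct the remaining types. No automorphisms other
than the covering group enter the proof.

Write $[n]_z=1+z+\dots+z^{n-1}$, with $[0]_z=0$. A \textbf{shape} is a list
$(k_1^{(r_1)},\dots,k_d^{(r_d)})$ of $d\ge0$ pairs of integers $k_i\ge2$,
$r_i\ge1$. We omit the superscript when $r_i=1$. The \textbf{diagram} $\Gamma$ of
the shape is the tree with a central vertex and, for each $i$, with $r_i$ arms of
$k_i-1$ further vertices each. It is a Dynkin diagram exactly when
$\sum_i r_i(1-1/k_i)<2$. A \textbf{marking} over $\F_q$ is a choice of pairwise
nonconjugate points $t_i\in\P^1(\overline{\F}_q)$, with $t_i$ of degree $r_i$ over
$\F_q$. A tuple $\eta=(a,b_1,\dots,b_d)\in(\Q/\Z)^{d+1}$ is \textbf{admissible} if
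\begin{equation}\label{E:admissible}
    (q+1)a+\sum_i b_i=0,\qquad
    [k_i]_{q^{r_i}}\,b_i+q\,[r_i(k_i-1)]_q\,a=0\quad(1\le i\le d).
\end{equation}
The admissible tuples form a finite group $\cA$ of order prime to $p$. Let $X$ be
the abelian cover of $\P^1$ obtained by adjoining all the radicals
\begin{equation}\label{E:radical}
    (x^q-x)^a\prod_{t_i\ne\infty}(x-t_i)^{b_i},\qquad \eta\in\cA .
\end{equation}
Curves given by equations always stand for their smooth projective models, and
$\Phi_h$ is the $h$-th cyclotomic polynomial.

\begin{theorem}\label{T:supersingular}
For a given shape, the following are equivalent:
\begin{enumerate}[(1)]
\item $\Gamma$ is a Dynkin diagram, and if it is of type $A$ then the center is its
    middle vertex. Equivalently, the shape appears in Table~\ref{Tab:shapes}.
\item The curve $X$ is supersingular for every prime power $q$ and every marking.
\item For every sufficiently large prime $q$, the curve $X$ is supersingular for
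    some marking.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l|l|l|l}
\text{type}&\text{shape}&h&L(z)&\delta(z)\\ \hline
A_1&\text{empty}&2&1&z+1\\
A_{2k-1}\ (k\ge2)&(k,k)&2k&[k]_z&z^k+1\\
D_n\ (n\ge4)&(2,2,n-2)&2n-2&[2]_z[n-2]_z&z^{n-1}+1\\
E_6&(2,3,3)&12&[2]_z[3]_z&\Phi_{12}(z)\\
E_7&(2,3,4)&18&[3]_z[4]_z&\Phi_{18}(z)\\
E_8&(2,3,5)&30&[2]_z[3]_z[5]_z&\Phi_{30}(z)\\ \hline
{}^2A_{2k-1}\ (k\ge2)&(k^{(2)})&4k-2&[k]_{z^2}&z^{2k-1}+1\\
{}^2D_n\ (n\ge4)&(2^{(2)},n-2)&2n&[2]_{z^2}[n-2]_z&z^n+1\\
{}^3D_4&(2^{(3)})&12&[2]_{z^3}&\Phi_{12}(z)\\
{}^2E_6&(3^{(2)},2)&18&[3]_{z^2}[2]_z&\Phi_{18}(z)
\end{array}
\]
\caption{The supersingular shapes. Here $h$ is the (twisted) Coxeter number.
The last two columns are used in Lemma~\ref{L:admissible}.}
\label{Tab:shapes}
\end{table}

Our second theorem gives the exact zeta function of the main cyclic quotients.
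Let $d'$ be the number of $i$ with $r_i>1$. Thus $d'=0$ in the upper part of the
table and $d'=1$ in the lower part.

\begin{theorem}\label{T:maximal}
Fix a shape in Table~\ref{Tab:shapes}, a prime power $q$ and a marking. Let $m>1$
be a divisor of $\Phi_h(q)$ prime to $h$. There is a unique admissible tuple
killed by $m$ with $a=1/m$. The curve
\[
    y^m=(x^q-x)\prod_{t_i\neq\infty}(x-t_i)^{mb_i}
\]
has genus $(m-1)(q-1+d')/2$ and is maximal over $\F_{q^h}$.
\end{theorem}

Put $m_{12}=\Phi_{12}(q)$, $m_{18}=\Phi_{18}(q)/\gcd(3,q+1)$ and
$m_{30}=\Phi_{30}(q)$. Each $m_h$ is prime to $h$. The three exceptional diagrams
turn out to share one polynomial.

\begin{corollary}[The curves of type $E$]\label{C:E}
Let $q$ be any prime power, let $h\in\{12,18,30\}$, and let
\[
    P(x)=x^{q^2+q+1}(x-1)^{q+1}\,(1+x+\dots+x^{q-2})^{(q+1)(q^2+q+1)}.
\]
The curve $y^{m_h}=P(x)$ has genus $(m_h-1)(q-1)/2$ and is maximal over
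$\F_{q^h}$. If $h\in\{18,30\}$ and $q\ge4$, its full geometric automorphism group
is cyclic of order $m_h$.
\end{corollary}

For $h\in\{18,30\}$ and $q\ge4$, each nontrivial character of the automorphism
group thus occurs $q-1$ times in $H^1$, and yet Frobenius over $\F_{q^h}$ is a
scalar. In the twisted types, maximality survives an elementary abelian
$p$-cover.

\begin{corollary}[The twisted exceptional curves]\label{C:twisted}
Let $q$ be any prime power.
\begin{enumerate}[(1)]
\item Let $t\in\F_{q^3}\setminus\F_q$ and $m=m_{12}$. The curves
\[
    y^m=\frac{x^q-x}{(x-t)^{q+1}}\qquad\text{and}\qquad
    y^m=\frac{(z^{q^3}-z)^{q+1}}{(z^{q^2}+z^q+z)^q}
\]
are maximal over $\F_{q^{12}}$, of genera $q(m-1)/2$ and $(q^3-1)(m-1)/2$.
\item Let $t\in\F_{q^2}\setminus\F_q$ and $m=m_{18}$. The curves
\[
    y^m=\frac{(x^q-x)^{q^4+q^2+1}}{(x-t)^{q^4+q^3+q^2+q}}\qquad\text{and}\qquad
    y^m=\frac{(z^{q^2}-z)^{q^3+q^2+q+1}}{(z^q+z)^{q^4+q^2+1}}
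\]
are maximal over $\F_{q^{18}}$, of genera $q(m-1)/2$ and $(q^2-1)(m-1)/2$.
\end{enumerate}
\end{corollary}

Types $A$ and ${}^2A$ reduce to Jacobi sums. Type $D$ is compared with
\cite{GK,BM,MW} in Remark~\ref{R:known}. To our knowledge the other types and
the classification are new. We have not been able to consult the preprint
\cite{New}, whose title announces maximal curves with cyclic automorphism
groups, so we cannot exclude an overlap with individual rows of the table. We do
not decide whether our curves are covered by Hermitian curves.

Our proof realizes each character sum on $X$, divided by a Gauss sum, as the
trace of an operator of finite order. Such a trace is an algebraic integer, and
this forces the slopes to be $1/2$. The operator is a twisted Coxeter element of
the Weyl group of $\Gamma$. The central reflection acts by a finite Euler
transform, and its neighbors act by multiplication by characters.

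Several ingredients have precedents. These two operations are the middle
convolution and the twist of Katz \cite{Katz}, whose relation to star-shaped Weyl
groups is developed in \cite{CBS}. Reading the star--triangle identity as a braid
relation is familiar in integrable systems \cite{DS}. Weyl groups act by finite
Fourier transforms in \cite{KL}, and traces twisted by Frobenius go back to
Shintani \cite{Sh}. Coxeter elements govern the Frobenius eigenvalues of certain
Deligne--Lusztig varieties \cite{Lu}, which are curves only in relative rank one.

Section~\ref{S:comb} attaches to an admissible tuple a regular parameter that is
stable under a twisted Coxeter element. Section~\ref{S:weyl} constructs the
representation of the Weyl group. Section~\ref{S:trace} proves the trace formula
and evaluates the trace by a Brauer character computation. Section~\ref{S:main}
deduces the results stated above.

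\section{Combinatorics of star-shaped diagrams}\label{S:comb}

We fix a shape, a prime power $q$ and a marking.

\subsection{Admissible tuples}
Define the rational function
\[
    \rho(z)=z+1-\sum_{i=1}^d\frac{z\,[r_i(k_i-1)]_z}{[k_i]_{z^{r_i}}},
    \qquad\text{and put}\qquad
    \Delta(z)=\rho(z)\prod_i[k_i]_{z^{r_i}} .
\]
Then $\Delta\in\Z[z]$ is monic and $\Delta(0)=1$. The determinant of the system
\eqref{E:admissible} is $\Delta(q)\equiv1\pmod p$. Hence $\cA$ is finite, of order
$|\Delta(q)|$ prime to $p$.

The \textbf{exponent} $e_x\in\Q/\Z$ of $\eta$ at $x\in\P^1$ is the order of the
radical \eqref{E:radical} at $x$. It is the sum of $a$, if $x\in\P^1(\F_q)$, and
of $b_i$, if $x=t_i$. At $x=\infty$ this follows from the first equation in
\eqref{E:admissible}. When $r_i=1$, the second equation is equivalent to
\begin{equation}\label{E:rational}
    [k_i]_q\,e_{t_i}=a .
\end{equation}

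\begin{lemma}\label{L:admissible}
Suppose that the shape is in Table~\ref{Tab:shapes}, and let $\eta\in\cA$.
\begin{enumerate}[(1)]
\item $L\rho=\delta$, and $(q^{h/2}+1)a=0$.
\item If $a=0$, then either at most two of the $b_i$ are nonzero, or all of them
    are killed by $q+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The identity $L\rho=\delta$ is checked by expansion. For instance, the shape
$(2,3,k)$ has $\rho=z-2+1/[2]_z+1/[3]_z+1/[k]_z$, so
\begin{equation}\label{E:E-identity}
    \Delta(z)=[k]_z(z^4-z^2-z)+[2]_z[3]_z .
\end{equation}
For $k=3,4,5$ this equals $[3]_z(z^4-z^2+1)$, $[2]_z(z^6-z^3+1)$ and
$z^8+z^7-z^5-z^4-z^3+z+1$, respectively.

In every row, $L$ is a common multiple of the $[k_i]_{z^{r_i}}$. Multiplying the
first equation of \eqref{E:admissible} by $L(q)$ therefore gives $\delta(q)a=0$.
Finally, $\delta$ divides $z^{h/2}+1$.

(2) We may assume that $d=3$. Then $b_1+b_2+b_3=0$ and $[k_i]_qb_i=0$. For the
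shape $(2,2,k)$, the number $q+1$ kills $b_1$ and $b_2$, and hence $b_3$. For the
other shapes we use $\gcd([i]_q,[j]_q)=[\gcd(i,j)]_q$. For $(2,3,3)$, $b_1$ is
killed by $[2]_q$ and $[3]_q$. For $(2,3,4)$, $b_2$ is killed by $[3]_q$ and
$[4]_q$. For $(2,3,5)$, $b_3$ is killed by $[5]_q$ and $[6]_q$. In each case one of
the $b_i$ vanishes.
\end{proof}

Fix $\eta\in\cA$ and an index $i$, and write $(k,r,b)=(k_i,r_i,b_i)$. Put
\[
    \nu_l=[l+1]_{q^r}\,b+q[rl]_q\,a\qquad(l\ge0).
\]
Using \eqref{E:admissible} and $[rl]_q=[r]_q[l]_{q^r}$, we find
\begin{gather}
    \nu_0=b,\qquad \nu_{l+1}=q^r\nu_l+q[r]_qa+b,\qquad \nu_{k-1}=0,
    \label{E:nu}\\
    [k]_{q^r}(\nu_l-\nu_0)=q[rl]_q\,a .\label{E:nu-difference}
\end{gather}

\begin{definition}
The tuple $\eta$ is \textbf{reduced} if $a\ne0$ and, for every $i$, we have
$\nu_l\neq\nu_0$ for $1\le l<k_i$. Taking $l=k_i-1$ shows that then every $b_i$ is
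nonzero.
\end{definition}

\begin{lemma}\label{L:shorten}
Let $\eta\in\cA$ with $a\ne0$. After deleting the indices with $b_i=0$ and
decreasing some of the other $k_i$, the tuple $\eta$ is admissible and reduced for
the new shape.
\end{lemma}

\begin{proof}
Replace $k_i$ by the least $k\ge1$ with $\nu_{k-1}=0$. Delete $i$ if $k=1$, which
happens exactly when $b_i=0$. Suppose that $\nu_l=\nu_0$ with $1\le l<k$. The
sequence then has period $l$ by \eqref{E:nu}. So $\nu_{k-1-l}=0$, against the
choice of $k$.
\end{proof}

Shortening the arms of a Dynkin diagram gives a Dynkin diagram.

\subsection{Regular parameters}\label{SS:parameters}
From here to the end of Section~\ref{S:trace}, $\Gamma$ is a Dynkin diagram. Let
$\sigma$ be the $q$-th power map on $\P^1$. Let $T$ be the set of all conjugates of
the $t_i$, and put $k_t=k_i$ when $t$ is conjugate to $t_i$. The arms of $\Gamma$
are indexed by $T$.

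Let $\Lambda$ be the root lattice of $\Gamma$. Its simple roots are $\alpha_0$ at
the center and $\alpha_{t,j}$ for $t\in T$ and $1\le j<k_t$, with $\alpha_{t,1}$
adjacent to $\alpha_0$. Let $s_0$ and $s_{t,j}$ be the simple reflections, and let
$W$ be the finite group that they generate. We let $\sigma$ act on $\Lambda$ by
fixing $\alpha_0$ and sending $\alpha_{t,j}$ to $\alpha_{\sigma t,j}$.

\begin{definition}
A \textbf{parameter} is a homomorphism $\theta\colon\Lambda\to\Q/\Z$ of order prime
to $p$. It is \textbf{regular} if $\theta(\beta)\ne0$ for every root $\beta$. Its
coordinates are
\[
    a=\theta(\alpha_0),\qquad
    \mu_{t,j}=\theta(\alpha_{t,1}+\dots+\alpha_{t,j-1})\quad(2\le j\le k_t).
\]
We also set $\mu_{t,1}=0$.
\end{definition}

Composing $\theta$ with a simple reflection changes the coordinates as follows.
Coordinates that are not listed stay the same.
\begin{equation}\label{E:reflections}
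\begin{aligned}
    s_0&:\ a\mapsto-a,\quad \mu_{t,j}\mapsto\mu_{t,j}+a\quad(t\in T,\ j\ge2);\\
    s_{t,1}&:\ a\mapsto a+\mu_{t,2},\quad\mu_{t,2}\mapsto-\mu_{t,2},\quad
        \mu_{t,j}\mapsto\mu_{t,j}-\mu_{t,2}\quad(j\ge3);\\
    s_{t,j}&:\ \mu_{t,j}\leftrightarrow\mu_{t,j+1}\quad(j\ge2).
\end{aligned}
\end{equation}
Define the twisted Coxeter element
\[
    \tau=s_0\,\sigma\,w,\qquad
    w=\prod_{i=1}^d s_{t_i,1}s_{t_i,2}\cdots s_{t_i,k_i-1}.
\]
To $\eta\in\cA$ we attach the parameter $\theta_\eta$ with $\theta_\eta(\alpha_0)=a$
and
\[
    \mu_{\sigma^{-e}t_i,\,j}=q^e\nu_{k_i-j}+q[e]_q\,a
    \qquad(0\le e<r_i,\ 2\le j\le k_i),
\]
where $(\nu_l)$ is the sequence belonging to $i$. The map
$\eta\mapsto\theta_\eta$ is additive.

\begin{proposition}\label{P:regular}
We have $q\,\theta_\eta\circ\tau=\theta_\eta$. If $\eta$ is reduced, then
$\theta_\eta$ is regular.
\end{proposition}

\begin{proof}
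Let $\theta'=q\,\theta_\eta\circ s_0\sigma$. Its coordinates are $a'=-qa$ and
$\mu'_{t,j}=q(\mu_{\sigma t,j}+a)$. If $t$ is not one of the $t_i$, then
$\mu'_{t,j}=\mu_{t,j}$. By \eqref{E:nu},
\begin{equation}\label{E:mu-prime}
    \mu'_{t_i,j}=\nu_{k_i-j+1}-b_i\quad(j\ge2),\qquad
    \text{and in particular}\quad\mu'_{t_i,2}=-b_i .
\end{equation}
By \eqref{E:reflections}, composing with $s_{t,1}\cdots s_{t,k-1}$ adds $\mu'_{t,2}$
to $a'$. It replaces $(\mu'_{t,2},\dots,\mu'_{t,k})$ by
$(\mu'_{t,3}-\mu'_{t,2},\dots,\mu'_{t,k}-\mu'_{t,2},-\mu'_{t,2})$. At $t=t_i$ this
is $(\nu_{k_i-2},\dots,\nu_0)$. The central coordinate of $\theta'\circ w$ is
$-qa-\sum_ib_i=a$. This proves the first claim.

Next we recall why $\tau$ fixes no nonzero $v\in\Lambda\otimes\R$ (compare
\cite[\S7]{Sp}). If $\tau v=v$, then $s_0wv-v=\sigma^{-1}v-v$. The left side is a
combination of the simple roots occurring in $s_0w$, and there is one of these
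from each $\sigma$-orbit. On the right side, the coefficients along each
$\sigma$-orbit add up to zero. So both sides vanish. As $s_0w$ is a product of
reflections in independent roots, $v$ is orthogonal to all of these roots. Since
$\sigma v=v$, it is orthogonal to every simple root, and $v=0$.

The sum of any $\tau$-orbit of roots is therefore zero. So each orbit contains a
positive root $\beta$ with $\tau\beta$ negative. By the first claim, the roots
killed by $\theta_\eta$ form a union of $\tau$-orbits. It thus suffices to show that
$\theta_\eta(\beta)\neq0$ for such a root $\beta$.

If $w\beta$ is positive, then $w\beta=\alpha_0$. Hence $\tau\beta=-\alpha_0$ and
$\theta_\eta(\beta)=-qa\ne0$. If $w\beta$ is negative, then
$\beta=\alpha_{t_i,j}+\dots+\alpha_{t_i,k_i-1}$ for some $i$ and some $1\le j<k_i$.
In this case $\theta_\eta(\beta)=\nu_0-\nu_{k_i-j}\ne0$.
\end{proof}

\section{Gauss sums and a representation of the Weyl group}\label{S:weyl}

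\subsection{The reflection operators}
Let $K$ be the extension of $\F_q$ generated by the marked points, and let
$E=\F_{q^n}$ contain $K$. Identify the character group of $E^\times$ with
$(|E|-1)^{-1}\Z/\Z$, and write $\chi_c$ for the character corresponding to $c$. We
set $\chi_c(0)=0$ for every $c$, including $c=0$. Put
\[
    \psi(x)=\exp\bigl(2\pi i\Tr_{E/\F_p}(x)/p\bigr),\qquad
    G(c)=\sum_{x\in E}\chi_c(x)\psi(x).
\]
Let $\Xi$ be the group of those $c$ for which $\chi_c$ is trivial on $K^\times$. In
particular $\chi_c(-1)=1$ for $c\in\Xi$. We have
\begin{equation}\label{E:gauss}
    G(pc)=G(c),\qquad G(0)=-1,\qquad G(c)G(-c)=|E|\quad(0\ne c\in\Xi).
\end{equation}
We represent the points of $\P^1(E)$ by the vectors $(x,1)$ and $(1,0)$. For
$x,y\in E^2$ we write $x\wedge y=x_1y_2-x_2y_1$.

\begin{definition}
Let $\theta$ be a regular parameter with values in $\Xi$. The space $V_\theta$
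consists of the pairs $(\varphi,c)$ of the following kind. The function
$\varphi\colon E^2\setminus\{0\}\to\CC$ satisfies
$\varphi(\lambda x)=\chi_{-a}(\lambda)\varphi(x)$ for $\lambda\in E^\times$. The
family $c=(c_{t,j})$ of complex numbers is indexed by $t\in T$ and
$1\le j\le k_t$, and $c_{t,1}=\varphi(t)$. We put $V=\bigoplus_\theta V_\theta$.
\end{definition}

The values of $\varphi$ on $\P^1(E)$ and the $c_{t,j}$ with $j\ge2$ are coordinates
on $V_\theta$. The extra coordinates $c_{t,j}$ are what make the braid relations
hold exactly. For each simple reflection $s$, we define a map
$V_\theta\to V_{\theta\circ s}$, $(\varphi,c)\mapsto(\varphi',c')$.
\begin{itemize}
\item The operator $R_0$ is given by
\[
    \varphi'(x)=\frac1{G(a)}\sum_{y\in\P^1(E)}\chi_a(x\wedge y)\varphi(y),\qquad
    c'_{t,j}=\frac{G(\mu_{t,j})}{G(\mu_{t,j}+a)}\,c_{t,j}\quad(j\ge2).
\]
\item The operator $R_{t,1}$ exchanges $c_{t,1}$ and $c_{t,2}$. Off the line
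    spanned by $t$, it sets
    $\varphi'(x)=\chi_{-\mu_{t,2}}(x\wedge t)\varphi(x)$. This does not change the
    value at another point $t'\in T$, because $t'\wedge t\in K^\times$.
\item For $j\ge2$, the operator $R_{t,j}$ exchanges $c_{t,j}$ and $c_{t,j+1}$.
\end{itemize}
We also define $\Fr\colon V_\theta\to V_{q\theta\circ\sigma}$ by
$\varphi'(x)=\varphi(x^q)$ and $c'_{t,j}=c_{\sigma t,j}$, where
$x^q=(x_1^q,x_2^q)$. From the definitions and $G(qc)=G(c)$ we get
\begin{equation}\label{E:frobenius}
    \Fr^n=1,\qquad R_0\Fr=\Fr R_0,\qquad R_{t,j}\Fr=\Fr R_{\sigma t,j}.
\end{equation}

\subsection{The Coxeter relations}

\begin{proposition}\label{P:coxeter}
The operators $R_0$ and $R_{t,j}$ define a representation of $W$ on $V$. Together
with $\Fr$, they generate a group of order dividing $n|W|$.
\end{proposition}

\begin{proof}
The second statement follows from the first and \eqref{E:frobenius}.

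Consider a word in the operators of a single arm $t$. It permutes the $c_{t,j}$
by the corresponding element of the symmetric group. Off $t$, it multiplies
$\varphi(x)$ by $\chi_{a-a'}(x\wedge t)$, where $a'$ is the final central
coordinate. So it depends only on the element of $W$ that it represents.
Operators of different arms commute. For $j\ge2$, the operator $R_{t,j}$ commutes
with $R_0$, because $s_{t,j}$ exchanges $\mu_{t,j}$ and $\mu_{t,j+1}$. With $R=R_0$
and $S=R_{t,1}$, it remains to prove
\[
    R^2=1,\qquad RSR=SRS.
\]

All the definitions are equivariant under $\SL_2(K)$, since the characters are
trivial on $K^\times$. So we may assume that $t=(1,0)$. Write
$c_1=\varphi(1,0)$, $c_2=c_{t,2}$ and $\mu=\mu_{t,2}$, and expand
\[
    \varphi(x,1)=\kappa+\sum_{u\in E^\times}\gamma_u\psi(ux).
\]
Since $(x,1)\wedge t=-1$, the operator $S$ fixes $\kappa$ and the $\gamma_u$. It
exchanges $c_1$ and $c_2$. By the definition of the Gauss sum and
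\eqref{E:gauss}, the operator $R$ acts by
\begin{equation}\label{E:R-fourier}
    \gamma_u\mapsto\chi_{-a}(u)\gamma_u,\qquad
    (\kappa,c_1,c_2)\mapsto
    \Bigl(\frac{c_1}{G(a)},\ G(-a)\kappa,\ \frac{G(\mu)}{G(\mu+a)}c_2\Bigr).
\end{equation}
It changes $(a,\mu)$ to $(-a,\mu+a)$, and $R^2=1$ follows at once. If $T$ is
empty, the same computation applies without $c_2$.

In $RSR$, the operator $R$ is applied first at $(a,\mu)$ and then at
$(\mu,-\mu-a)$. In $SRS$ it is applied at $(a+\mu,-\mu)$. The elements $a$, $\mu$
and $a+\mu$ are nonzero by regularity. Both words multiply $\gamma_u$ by
$\chi_{-a-\mu}(u)$. By \eqref{E:R-fourier}, both send $(\kappa,c_1,c_2)$ to
\[
    \Bigl(\frac{c_2}{G(a+\mu)},\ \frac{G(-\mu)}{G(a)}c_1,\ G(-a-\mu)\kappa\Bigr).
\]
Each remaining coordinate is multiplied by a scalar. For $c_{t',j}$ with
$t'\ne t$ and $j\ge2$, put $\mu'=\mu_{t',j}$. The scalars for the two words are the
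two sides of
\[
    \frac{G(\mu')}{G(\mu'+a)}\cdot\frac{G(\mu'+a)}{G(\mu'+a+\mu)}
    =\frac{G(\mu')}{G(\mu'+a+\mu)} .
\]
For $c_{t,j}$ with $j\ge3$, put $\mu'=\mu_{t,j}$. The scalars are the two sides of
\[
    \frac{G(\mu')}{G(\mu'+a)}\cdot\frac{G(\mu'-\mu)}{G(\mu')}
    =\frac{G(\mu'-\mu)}{G(\mu'+a)} .\qedhere
\]
\end{proof}

\section{A trace formula for the character sums}\label{S:trace}

We keep the notation of Section~\ref{S:weyl}. For $\eta\in\cA$ with entries in
$\Xi$, put
\begin{equation}\label{E:sum}
    S_E(\eta)=\sum_{x\in\P^1(E)}\chi_a(x^q\wedge x)\prod_i\chi_{b_i}(x\wedge t_i),
\end{equation}
with the convention that factors with a trivial character are omitted.

By \eqref{E:rational}, the summand vanishes exactly when $e_x\ne0$. At every other
point it is the value on Frobenius of the Kummer character of the radical
\eqref{E:radical}. Let $\cA'\subseteq\cA$ be a subgroup with entries in $\Xi$, and
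let $X'$ be the cover defined over $E$ by its radicals. The usual character
expansion then gives
\begin{equation}\label{E:count}
    \#X'(E)=|E|+1+\sum_{0\ne\eta\in\cA'}S_E(\eta).
\end{equation}

\subsection{The twisted Coxeter operator}
Define
\[
    U=C_1\cdots C_d\,\Fr\,R_0,\qquad C_i=R_{t_i,k_i-1}\cdots R_{t_i,2}R_{t_i,1}.
\]
This operator maps $V_\theta$ to $V_{q\theta\circ\tau}$. If $\eta$ is reduced, then
by Proposition~\ref{P:regular} it restricts to an operator $U_\eta$ on
$V_{\theta_\eta}$. The order of $U_\eta$ divides $n|W|$ by
Proposition~\ref{P:coxeter}.

\begin{proposition}[Trace formula]\label{P:trace}
If $\eta$ is reduced, then $S_E(\eta)=G(a)\Tr U_\eta$.
\end{proposition}

\begin{proof}
We read off the diagonal entries. Let $(\varphi',c')=U_\eta(\varphi,c)$. The
operator $C_i$ replaces $(c_{t_i,1},\dots,c_{t_i,k_i})$ by
$(c_{t_i,2},\dots,c_{t_i,k_i},c_{t_i,1})$. By \eqref{E:mu-prime}, it multiplies the
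function by $\chi_{b_i}(x\wedge t_i)$ off $t_i$. So for $x\notin\{t_1,\dots,t_d\}$,
\[
    \varphi'(x)=\frac1{G(a)}\prod_i\chi_{b_i}(x\wedge t_i)
    \sum_{y\in\P^1(E)}\chi_a(x^q\wedge y)\varphi(y).
\]
The coefficient of $\varphi(x)$ here is the summand of \eqref{E:sum} divided by
$G(a)$. The summands at the $t_i$ vanish, since $b_i\ne0$.

It remains to see that all other diagonal entries are zero. For $1\le j<k_i$, the
coordinate $c'_{t_i,j}$ is a multiple of $c_{\sigma t_i,j+1}$. The coordinate
$c'_{t_i,k_i}$ is a combination of values of $\varphi$. If $t\in T$ is not one of
the $t_i$ and $j\ge2$, then $c'_{t,j}$ is a multiple of $c_{\sigma t,j}$, and
$\sigma t\ne t$.
\end{proof}

\begin{corollary}\label{C:integral}
If $\eta\in\cA$ has entries in $\Xi$ and $a\ne0$, then $S_E(\eta)/G(a)$ is an
algebraic integer.
\end{corollary}

\begin{proof}
The change of shape in Lemma~\ref{L:shorten} does not affect $S_E(\eta)$. So we may
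assume that $\eta$ is reduced. Then $\Tr U_\eta$ is a sum of roots of unity.
\end{proof}

\subsection{Evaluation of the trace}
Reduction modulo a prime above $\ell$ is injective on roots of unity of order prime
to $\ell$. This lets us simplify $\eta$ one prime at a time without changing the
trace.

\begin{proposition}\label{P:exact}
Let $\eta\in\cA$ have entries in $\Xi$ and order $m>1$. Assume that $m$ is prime to
$n|W|$ and that every nonzero multiple of $\eta$ is reduced. Then
\[
    S_E(\eta)=(q-1+d')\,G(a).
\]
\end{proposition}

\begin{proof}
We show that $\Tr U_\eta=q-1+d'$. The matrix of $U_\eta$ in our coordinates has
entries in $\Z[1/p,\zeta_{pm}]$, where the Gauss sums are units. Define a matrix
$U_0$ by the same formulas with $\theta=0$.

Let $\ell\mid m$ be prime, and let $\lambda$ be a prime of this ring above $\ell$,
with residue field $\F_\lambda$. Let $\eta'$ be the prime-to-$\ell$ component of
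$\eta$, which is a multiple of $\eta$. Characters of $\ell$-power order are trivial
modulo $\lambda$. Hence $U_\eta\equiv U_{\eta'}\pmod\lambda$.

If $\eta'\neq0$, both matrices have finite order prime to $\ell$, so they have the
same eigenvalues. By induction we may therefore assume that $\eta'=0$. Then
$\Tr U_\eta$ is the Brauer trace of $U_0$ modulo $\lambda$, that is, the sum of the
lifts of its eigenvalues to roots of unity of order prime to $\ell$.

Index the coordinates by
\[
    \Omega=(\P^1(E)\setminus T)\sqcup\{(t,j): t\in T,\ 1\le j\le k_t\},
\]
and identify $t$ with $(t,1)$. Give $\F_\lambda^\Omega$ its standard basis
$(\epsilon_\omega)$ and its standard bilinear form. Put
$u=\sum_{x\in\P^1(E)}\epsilon_x$. Since $G(0)=-1$ and $\chi_0(0)=0$, at $\theta=0$
the operator $R_0$ is $v\mapsto v-(u,v)u$. The operator $R_{t,j}$ is the reflection
in $\epsilon_{t,j+1}-\epsilon_{t,j}$, and $\Fr$ permutes the basis.

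As $\ell$ divides $|E|-1$, we have $(u,u)=|E|+1=2$ in $\F_\lambda$. Therefore
\[
    \alpha_0\mapsto u,\qquad\alpha_{t,j}\mapsto\epsilon_{t,j+1}-\epsilon_{t,j}
\]
is an isometric map from $\Lambda\otimes\F_\lambda$ to $\F_\lambda^\Omega$. It is
injective because $|T|\le3<\#\P^1(E)$. On its image, the operators $R_0$ and
$R_{t,j}$ act as the simple reflections and $\Fr$ acts as $\sigma^{-1}$. So $U_0$
acts there as $\tau^{-1}$. On the quotient the reflections act trivially, so $U_0$
acts as $\Fr$. Brauer traces are additive, and thus
\[
    \Tr U_\eta=\Tr(\Fr\mid\Z^\Omega)-\Tr(\sigma^{-1}\mid\Lambda)
    +\Tr(\tau^{-1}\mid\Lambda).
\]

Put $N=\sum_{r_i=1}(k_i-1)$. The first two traces are $q+1+N$ and $1+N$. For the
third, write $\tau^{-1}=\pi s_0$ with $\pi=w^{-1}\sigma^{-1}$. Then
$\Tr\tau^{-1}=\Tr\pi-(\alpha_0,\pi\alpha_0)$. We have
$\pi\alpha_0=\alpha_0+\sum_{i,j}\alpha_{t_i,j}$, so $(\alpha_0,\pi\alpha_0)=2-d$. On
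each of the $d-d'$ arms fixed by $\sigma$, the element $\pi$ is a Coxeter element of
type $A$, which has trace $-1$. It moves every other arm. Hence
$\Tr\pi=1-(d-d')$, and $\Tr\tau^{-1}=d'-1$.
\end{proof}

\section{Main results}\label{S:main}

\subsection{Proof of Theorem~\ref{T:supersingular}}
Markings exist for all large $q$, so (2) implies (3).

\begin{proof}[Proof that (1) implies (2)]
Choose a finite field $E_0\supseteq K$ such that $|E_0|-1$ is divisible by
$|\cA|\,(|K|-1)$. For every finite extension $E$ of $E_0$, all admissible tuples
then have entries in $\Xi$. We claim that $S_E(\eta)/\sqrt{|E|}$ is an algebraic
integer for every nonzero $\eta\in\cA$.

If a nonzero $c\in\Xi$ is killed by $p^j+1$ for some $j$, then $G(c)=G(-c)$. So
$G(c)=\pm\sqrt{|E|}$ by \eqref{E:gauss}. For $a\ne0$, the claim now follows from
Lemma~\ref{L:admissible}(1) and Corollary~\ref{C:integral}.

Suppose that $a=0$. Since $\sum_ib_i=0$, at least two of the $b_i$ are nonzero. If
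exactly two are, then $S_E(\eta)=0$ by orthogonality. If three are, move the marked
points to $0,1,\infty$ by an element of $\GL_2(K)$. Then $S_E(\eta)$ is the Jacobi
sum $G(b_1)G(b_2)G(b_3)/|E|$. This is $\pm\sqrt{|E|}$ by
Lemma~\ref{L:admissible}(2). The claim is proved.

Let $\omega_j\sqrt{|E_0|}$ be the Frobenius eigenvalues of $X$ over $E_0$. By
\eqref{E:count}, $\sum_j\omega_j^e$ is an algebraic integer for every $e\ge1$. So
the rational function $\sum_j(1-\omega_jz)^{-1}$ has no pole in the open $p$-adic
unit disc, and each $\omega_j$ is $p$-integral. All slopes of $X$ are thus at least
$1/2$. By the symmetry of the Newton polygon, they equal $1/2$.
\end{proof}

For the converse we use a standard necessary condition (compare \cite{LMPT}). Write
$\langle e\rangle\in[0,1)$ for the representative of $e\in\Q/\Z$.

\begin{lemma}\label{L:balance}
Suppose that $X$ is supersingular, that $0\ne\eta\in\cA$, and that $p^f\eta=\eta$
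with $f\ge1$. Then
\[
    \sum_{j=0}^{f-1}\ \sum_{x:\,e_x\ne0}\Bigl(\langle p^je_x\rangle-\frac12\Bigr)=0 .
\]
\end{lemma}

\begin{proof}
We may take $f$ minimal. Let $B$ be the number of $x$ with $e_x\neq0$. By the
Chevalley--Weil formula, the eigenspace of $p^j\eta$ in $H^1_{\mathrm{dR}}(X)$ has
dimension $B-2$. With a suitable sign convention, its holomorphic part has
dimension $\sum_x\langle p^je_x\rangle-1$. The sum of these $f$ eigenspaces is the
reduction of a direct summand of the Dieudonn\'e module of the Jacobian. The slopes
of that summand add up to the dimension of its holomorphic part. This dimension is
therefore $f(B-2)/2$.
\end{proof}

\begin{proof}[Proof that (3) implies (1)]
Suppose that (1) fails, and let $q=p$ be prime.

First let $\Gamma$ be a path whose arms have $k-1$ and $k'-1$ vertices, where
$k>k'\ge1$. If $k'=1$, let $t_2$ be any rational point other than $t_1$. Put
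$f=k+k'$. By \eqref{E:rational}, the values
\[
    e_{t_1}=\frac1{[f]_p},\qquad e_{t_2}=-p^ke_{t_1},\qquad a=\frac{p^k-1}{p^f-1}
\]
define an admissible tuple. In the sum of Lemma~\ref{L:balance}, the contributions
of $t_1$ and $t_2$ cancel. Since $\sum_{j<f}\langle p^ja\rangle=k$, the other $p-1$
rational points contribute $(p-1)(k-f/2)\ne0$. So $X$ is not supersingular.

Now suppose that $\Gamma$ is not a Dynkin diagram. Then
$\rho(1)=2-\sum_ir_i(1-1/k_i)\le0$, while $\rho(z)\to+\infty$ as $z\to+\infty$. So
$\rho$ has a real zero $\xi\ge1$. It is an algebraic integer, being a root of
$\Delta$.

Either $\xi=1$, or $\xi$ is not a root of unity. In the second case, the primes of
$\Q(\xi)$ modulo which $\xi$ has odd order contain a set of positive density, by
\cite{Pe} applied to $\mathbb G_m$. In both cases, infinitely many such primes have
degree one. Hence there are an odd prime $\ell$ and an element
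$\bar\xi\in\F_\ell^\times$ of odd order $f$ such that $\Delta(\bar\xi)=0$ and
$[k_i]_{\bar\xi^{r_i}}\ne0$ for all $i$.

Let $p\equiv\bar\xi\pmod\ell$. Then \eqref{E:admissible} has a solution of order
$\ell$ with $a=1/\ell$. Since $f$ and $\ell$ are odd,
\[
    \Bigl|\sum_{j<f}\Bigl(\langle p^ja\rangle-\frac12\Bigr)\Bigr|\ge\frac1{2\ell}.
\]
There are at least $p+1-d$ unmarked rational points, and each has exponent $a$.
The marked points contribute at most $df/2$ in absolute value to the sum in
Lemma~\ref{L:balance}. So that sum is nonzero for large $p$, whatever the marking.
By Dirichlet's theorem, (3) fails.
\end{proof}

\subsection{Proof of Theorem~\ref{T:maximal}}\label{SS:maximal}

\begin{proof}
Modulo each prime $\ell\mid m$, the number $q$ has order exactly $h$. So $\ell>h$,
and both $q^j-1$ and $[j]_q$ are units modulo $m$ for $1\le j<h$. In every row of
the table we have $r_i\mid h$ and $r_ik_i<h$. Hence the numbers $[k_i]_{q^{r_i}}$,
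$[r_i(k_i-1)]_q$ and $L(q)$ are units modulo $m$.

With $a=1/m$, the second equation of \eqref{E:admissible} determines each $b_i$ in
$m^{-1}\Z/\Z$. The first equation holds because $m$ divides
$\delta(q)=L(q)\rho(q)$. Call this tuple $\eta$. Each $b_i$ has order $m$. By
\eqref{E:rational}, so does the exponent at each rational point. The cover is thus
totally ramified at $q+1+d'$ points and unramified elsewhere, which gives the
genus. By \eqref{E:nu-difference}, every nonzero multiple of $\eta$ is reduced.

Take $E=\F_{q^h}$ and $Q=q^{h/2}$. As $m$ is prime to $|K|-1$, the entries of
$\eta$ lie in $\Xi$. The prime factors of $|W|$ are at most $h$ in every row, so
$m$ is prime to $h|W|$. Proposition~\ref{P:exact} therefore applies to all nonzero
multiples of $\eta$.

Since $m\mid Q+1$, a nontrivial character $\chi_c$ of order dividing $m$ is trivial
on $\F_Q^\times$. Summing over the $\F_Q$-lines in $E$ gives $G(c)=Q\chi_c(v)$,
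where $v\ne0$ satisfies $v^Q=-v$. Now $v^2\in\F_Q$ and $m$ is odd, so
\begin{equation}\label{E:gauss-value}
    G(c)=Q\qquad(0\ne c\in m^{-1}\Z/\Z).
\end{equation}
By \eqref{E:count}, the curve has $Q^2+1+(m-1)(q-1+d')Q$ points over $E$. This is
the Hasse--Weil bound.
\end{proof}

\begin{example}
Take type ${}^2D_4$ with $q=2$ and $m=17$. Mark $\omega\in\F_4\setminus\F_2$ and
$\infty$. Twice the tuple of Theorem~\ref{T:maximal} gives the curve
$y^{17}=(x^2+x)^2(x+\omega)$, of genus $16$. We count its points over $\F_{256}$ by
hand.

We need the values of $x$ for which the right side lies in $\F_{16}^\times$. There
are $13$ of them in $\F_{16}$. If $x$ has minimal polynomial $x^2+ux+v$ over
$\F_{16}$, the condition is
\[
    \bigl(v+\omega u(u+1)\bigr)\bigl(v+(u+1)(\omega^2u+1)\bigr)=0 .
\]
On the two branches, irreducibility means that $\omega/u$, respectively
$\omega^2/u$, has trace $1$ from $\F_{16}$ to $\F_2$. This gives $16$ quadratics, and
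so $32$ further values of $x$. With the four branch points, the curve has
$17\cdot45+4=769=256+1+2\cdot16\cdot16$ points, as predicted.
\end{example}

\begin{remark}[The known cases]\label{R:known}
Type $A_1$ is the Hermitian curve $y^{q+1}=x^q-x$. For odd $n\ge3$, the
Beelen--Montanucci curve is
\[
    v^{q+1}=u^{q+1}-1,\qquad z^{(q^n+1)/(q+1)}=v\,\frac{u^{q^2}-u}{u^{q+1}-1},
\]
and $n=3$ gives the Giulietti--Korchm\'aros curve \cite{BM}. With $x=u^{q+1}$ we get
$v^{q+1}=x-1$ and
\[
    z^{q^n+1}=x(x-1)(1+x+\dots+x^{q-2})^{q+1}.
\]
By \eqref{E:rational}, the radicals $u,v,z$ are admissible for the shape
$(2,2,n-1)$ marked at $0,1,\infty$. They generate an extension of degree
$(q+1)(q^n+1)=\Delta(q)$. So this curve is geometrically our $X$ of type $D_{n+1}$.
For even $n$, the curve $X$ of type $D_{n+1}$ has genus $(q^2-1)q^n/2$. This is the
genus of the curves in \cite{MW}, and we claim no novelty in type $D$.
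\end{remark}

\subsection{Proof of Corollary~\ref{C:E}}

\begin{proof}
Let $k=3,4,5$ for $h=12,18,30$, and put $m=m_h$. Mark the shape $(2,3,k)$ at
$0,1,\infty$. We have $\deg P=q^4-q^2-q$, so $P^{1/m}$ has exponents
\[
    a=\frac{[2]_q[3]_q}m,\qquad e_0=\frac{[3]_q}m,\qquad e_1=\frac{[2]_q}m,\qquad
    e_\infty=-\frac{q^4-q^2-q}m .
\]
These satisfy \eqref{E:rational}; at $\infty$ this follows from
\eqref{E:E-identity}. The tuple is thus a unit multiple of the one in
Theorem~\ref{T:maximal}, and it defines the same curve. This gives the genus and
maximality.

Now let $k\in\{4,5\}$ and $q\ge4$. Let $H$ be the geometric automorphism group, and
let $Z\subseteq H$ be the covering group. An element of the normalizer of $Z$
induces a M\"obius transformation that permutes the branch points and multiplies
all exponents by one unit. The four exponents $a$, $a/[2]_q$, $a/[3]_q$, $a/[k]_q$ in
$m^{-1}\Z/\Z$ are distinct, and only the first occurs more than once. So the unit is
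$1$, and the transformation fixes $0,1,\infty$. Hence $Z$ is its own normalizer.

Suppose that $\gamma\in H$ carries a ramification point $x$ to a ramification point
$x'$. The stabilizer $H_{x'}$ is an extension of a cyclic group by a normal
$p$-subgroup $H_1$. So $Z$ and $\gamma Z\gamma^{-1}$ are both complements to $H_1$
in $H_1Z$. They are conjugate under $H_1$ by the Schur--Zassenhaus theorem. Some
element of the normalizer of $Z$ therefore carries $x$ to $x'$, and $x=x'$.

The $q+1$ ramification points thus lie in distinct $H$-orbits. The Riemann--Hurwitz
formula for the quotient by $H$ gives
\[
    2g-2\ge|H|\Bigl(-2+(q+1)\Bigl(1-\frac1m\Bigr)\Bigr)=\frac{|H|}m\,(2g-2).
\]
Since $g\ge2$, we conclude that $H=Z$.
\end{proof}

In particular, these curves are not isomorphic to the curves $y^m=x^q-x$, which
have the same genus and admit automorphisms of order $p$.

\subsection{Proof of Corollary~\ref{C:twisted}}
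Take a shape from the lower part of Table~\ref{Tab:shapes}, and let $r\in\{2,3\}$ be
the degree of $t_1$. If there is a second marked point, place it at $\infty$ and put
$k'=k_2$. Otherwise put $k'=1$. Let $m$ and $\eta$ be as in
Section~\ref{SS:maximal}, and write $b=b_1$.

\begin{proposition}\label{P:p-cover}
The curve
\[
    y^m=u^{-q}(u^q-u)^{-mb},\qquad u=z+z^q+\dots+z^{q^{r-1}},
\]
has genus $(m-1)(q^r-1)/2$ and is maximal over $E=\F_{q^h}$.
\end{proposition}

\begin{proof}
Put $e=a+b$. By \eqref{E:admissible} and \eqref{E:rational}, we have
$a=[k']_qe_\infty$ and $e+e_\infty+(q-1)a=0$. Hence $e=-q^{k'}e_\infty$, and both
$e$ and $e_\infty$ have order $m$.

We have $u^q-u=z^{q^r}-z$. As a cover of the $z$-line, the curve has exponent
$e_\infty$ at the zeros of $u$, exponent $-b$ at the other points of $\F_{q^r}$, and
exponent $q^re$ at infinity. It is thus totally ramified at $q^r+1$ points, which
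gives the genus.

From now on $(a,b)$ stands for any of the $m-1$ nonzero multiples of the original
pair. We must show that
\begin{equation}\label{E:goal}
    \sum_{z\in E}\chi_{-qa}(u)\chi_{-b}(u^q-u)=(q^r-1)Q .
\end{equation}
The number of $z\in E$ above a given $u\in E$ is $\sum_c\psi(cu)$, where $c$ runs
over the $q^{r-1}$ elements of $\F_{q^r}$ with trace zero to $\F_q$. Write
$c=t-t^{1/q}$ with $t\in\F_{q^r}$, taking $t=0$ when $c=0$. Substitute
\[
    \chi_a(x^q-x)=\frac1{G(-a)}\sum_{u\in E}\chi_{-qa}(u)\,\psi\bigl((u-u^q)x\bigr)
\]
into the left side below, and sum over $x$. Since $G(b)=G(-a)=Q$ by
\eqref{E:gauss-value}, we obtain
\[
    \sum_{x\in E}\chi_a(x^q-x)\chi_b(x-t)
    =\sum_{u\in E}\chi_{-qa}(u)\chi_{-b}(u^q-u)\psi(cu).
\]

If $c\ne0$, then $t$ has degree $r$. The left side is then $qQ$, by
Section~\ref{SS:maximal} applied with $t_1=t$.

If $c=0$, the left side is a sum of $q-1$ Jacobi sums:
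\[
    \sum_{x\in E}\chi_e(x)\chi_a(x^{q-1}-1)
    =\sum_{(q-1)\varepsilon=e}\frac{G(\varepsilon)G(a)}{G(\varepsilon+a)} .
\]
Here $q^{k'}(\varepsilon+a)=\varepsilon+[k']_qe+q^{k'}a=\varepsilon$. So each term
equals $G(a)=Q$.

The sum in \eqref{E:goal} is therefore $(q^{r-1}-1)qQ+(q-1)Q=(q^r-1)Q$.
\end{proof}

In type ${}^3D_4$ we have $b=-(q+1)a$. In type ${}^2E_6$ we have
$(q^4+q^2+1)b=-q[4]_qa$. Multiplying all exponents by a unit modulo $m$ does not
change a curve. Corollary~\ref{C:twisted} now follows from Theorem~\ref{T:maximal}
and Proposition~\ref{P:p-cover}.

\end{document}
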